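\documentclass{article}
\usepackage{amsmath,amssymb,amsthm,a4}

\newtheorem{maintheorem}{Theorem}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{definition}[lemma]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[lemma]{Remark}
\newtheorem{notation}[lemma]{Notation}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\calA}{\mathcal A}
\newcommand{\calB}{\mathcal B}
\newcommand{\calE}{\mathcal E}
\newcommand{\frm}{\mathfrak m}
\newcommand{\eps}{\varepsilon}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\one}{\mathbf 1}
\newcommand{\weakto}{\rightharpoonup}
\newcommand{\loc}{\mathrm{loc}}
\newcommand{\ddt}{\frac{\mathrm d}{\mathrm dt}}
\newcommand{\step}[1]{\medskip\noindent\textbf{#1}}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}

\title{Dynamic brittle delamination of undamped Kirchhoff-Love plates: global existence under Griffith's criterion}
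\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We prove the existence of global solutions to the dynamic brittle delamination problem for a Kirchhoff-Love plate glued to a rigid substrate. The data only have finite energy, and the debonded region is an arbitrary growing open set. There is no viscosity, no regularization of the front, and no symmetry assumption. The solutions satisfy the plate equation, an energy-dissipation inequality, and Griffith's bound on the energy release rate. We define this rate on arbitrary fronts, almost everywhere with respect to a caloric measure.

Whenever the front is smooth, we show that these conditions yield the full Griffith criterion and the exact energy balance. For regular data, and with no assumption on the front, we also show that debonding starts when Griffith's criterion predicts it.
\end{abstract}

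\section{Introduction}

In Griffith's theory, a crack or a debonding front can advance only when the energy released per unit of new surface equals the toughness. In the presence of inertia, this law couples a free boundary with an evolution equation that has no smoothing effect, and existence of solutions is known in few situations.

For a film governed by the wave equation, dynamic debonding is well posed in one dimension \cite{DLN,RN} and under radial symmetry \cite{LMS}. In higher dimensions, \cite{LMRS} formulates the problem and identifies the energy release rate along prescribed regular fronts. For dynamic fracture, existence has been obtained within classes of cracks whose regularity is imposed a priori \cite{DLT}. Arbitrary debonded sets are treated in \cite{MRT} in the quasistatic regime. For structures governed by bending, the dynamic problem goes back to the beam models of \cite{BB,BK}, see also \cite{Freund}. The analytical literature has dealt with static or quasistatic models \cite{MP,FPRZ,FRZ}, and with beams subject to a breakable adhesive force \cite{CDM}.

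Our starting point is the paper \cite{BDR} by Bonfanti, Davoli and Rossi. They derive plate models for \emph{adhesive} contact from three-dimensional visco-elastodynamics, and name \emph{brittle} delamination as the next goal. Two obstacles separate their results from a dynamic theory of brittle plates. First, their limit models retain inertia only together with viscosity, and Kelvin-Voigt viscosity conflicts with Griffith's energy balance at a moving crack (cf.\ \cite{DL}). Secondly, the semistability condition of \cite{Roub}, on which their solution concept rests, loses track of the stress in the brittle regime. Indeed, the displacement is frozen in that condition, and breaking further bonds never violates the brittle constraint. This also affects the existence theory of \cite{RT} for brittle delamination with inertia, which relies on viscosity and on a perimeter regularization.

We overcome both obstacles for the classical problem of a plate debonding from a substrate. We work directly with the plate model. As in \cite{FRZ}, and unlike in \cite{BDR}, the glued interface is parallel to the midplane.

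\subsection*{The model}
The plate occupies $\R^d$, with $d=2$; the case $d=1$ of a beam is included. At time $t$ it is detached from the substrate on an open set $A(t)$. We normalize the mass density and the bending stiffness to $1$, and denote by $a>0$ the toughness of the glue and by $f$ the load. In the \emph{classical formulation}, the deflection $u$ solves
\begin{subequations}\label{classical}
\begin{align}
&\ddot u+\Delta^2u=f&&\text{in }A(t),\label{plate}\\
&u=0\ \text{ in }\R^d\setminus A(t),\qquad \nabla u=0&&\text{on }\partial A(t).
\end{align}
Poisson's ratio does not appear, since $\int|D^2u|^2=\int|\Delta u|^2$. The outward normal velocity $V$ of the front is governed by Griffith's criterion
\begin{equation}\label{griffith}
V\ge0,\qquad G\le a,\qquad (a-G)V=0\qquad\text{on }\partial A(t),
\end{equation}
where $G=\frac12|\Delta u|^2$ is the dynamic energy release rate. The initial conditions are
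\begin{equation}
u(0)=u_0,\qquad \dot u(0)=u_1,\qquad A(0)=A_0 .
\end{equation}
\end{subequations}
As in \cite{DLN,LMS,LMRS}, no sign constraint is imposed on $u$. To our knowledge, no general existence result was available for \eqref{classical}, even for $d=1$.

\subsection*{Our results}
We introduce \emph{Griffith evolutions}, a weak solution concept for \eqref{classical} that is meaningful for arbitrary growing open sets. Like the Semistable Energetic concept of \cite{Roub,RT,BDR}, it consists of a momentum balance, a stability condition and an energy-dissipation inequality. The stability condition, however, is Griffith's inequality $G\le a$ itself.

Our main result, \textbf{Theorem \ref{thm1}}, states that Griffith evolutions exist globally in time for all data of finite energy. They arise as limits of an explicit lattice model. Two further results show that the concept is faithful to \eqref{classical}. By \textbf{Theorem \ref{thm2}}, a Griffith evolution with a smooth front satisfies all of \eqref{griffith} and the energy \emph{balance}, even if $u$ only has finite energy. By \textbf{Theorem \ref{thm3}}, for regular data every Griffith evolution coincides with the classical solution as long as $G$ stays below $a$, and it must debond if $G$ would otherwise exceed $a$. We do not prove the energy balance for irregular fronts, nor uniqueness after the onset of debonding.

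The existence proof exploits a feature that distinguishes plates from membranes: $G$ does not depend on $V$, so that $G\le a$ is the convex constraint $|\Delta u|\le\sqrt{2a}$. The difficulty is that this constraint concerns the trace of an $L^2$ function on an unknown set with no regularity. We define the trace by a Green formula, whose test functions vanish on the front and have a kink there. On the approximating fronts, the derivatives of such test functions only converge weakly. In the absence of damping, so do the velocity and the curvature that they multiply.

To pass to the limit, we replace each test function by the solution of a linear complex Ginzburg-Landau equation, with small diffusivity $\eps$, on the approximating debonded set. Since the plate operator is a product of two Schr\"odinger operators, the uncontrolled terms are then of order $\sqrt\eps$. The new test functions are no longer nonnegative, and nonnegativity is what gives the sharp constant $\sqrt{2a}$. We show that their negative parts carry no flux in the limit.

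Some of the ingredients have well-known antecedents. Our lattice energy is a rigid limit of the laminate damage energy of \cite{FM}. The use of a torsion function to describe limits of Dirichlet problems follows \cite{DG}, and the estimate of time derivatives on expanding domains is in the spirit of \cite{GS}.

\subsection*{Plan of the paper}
In Section \ref{s:2} we define Griffith evolutions and state our results. Section \ref{s:3} introduces the lattice system and collects preliminary estimates. Theorem \ref{thm1} is proved in Section \ref{s:4}, and Theorems \ref{thm2} and \ref{thm3} in Section \ref{s:5}.

\section{Griffith evolutions and our main results}\label{s:2}

\begin{notation}
We write $\|\cdot\|$ and $\langle\cdot,\cdot\rangle$ for the norm and the inner product of $L^2(\R^d)$, real or complex, and $\one_E$ for the characteristic function of a set $E$. A dot denotes the time derivative, and $\iint$ integration in time and space. We set $Q_T:=(0,T)\times\R^d$. For a deflection $u$ we always write
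\[
v:=\dot u,\qquad w:=\Delta u,\qquad \calE(t):=\tfrac12\|v(t)\|^2+\tfrac12\|w(t)\|^2 .
\]
The critical bending moment is $m:=\sqrt{2a}$.
\end{notation}

\paragraph{Setup.} Throughout the paper $d\in\{1,2\}$, the set $A_0\subset\R^d$ is bounded and open, and
\begin{equation}\label{data}
u_0\in H^2_0(A_0),\qquad u_1\in L^2(A_0),\qquad f\in L^2(Q_T)\ \text{ for all }T>0 .
\end{equation}
The initial data are extended by zero, and $\calE_0:=\frac12\|u_1\|^2+\frac12\|\Delta u_0\|^2$. They are not required to satisfy any stability condition.

\subsection{The solution concept}

\begin{definition}[Debonding history, torsion function]\label{def:history}
A \emph{debonding history} is a nondecreasing family $A=(A(t))_{t\ge0}$ of sets of finite measure, with $A(0)=A_0$, such that $\calA:=\{(t,x):x\in A(t)\}$ is relatively open in $[0,\infty)\times\R^d$. We denote by $\calB$ the complement of $\calA$ in $[0,\infty)\times\R^d$.

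A \emph{torsion function} for $A$ is a function $W\ge0$, belonging to $H^1(Q_T)$ for all $T>0$, such that $W(0)=0$ and, in the sense of distributions for $t>0$,
\begin{equation}\label{torsion}
W=0\ \text{ a.e.\ in }\calB,\qquad \dot W-\Delta W=1\ \text{ in }\calA,\qquad \nu:=\one_\calA+\Delta W-\dot W\ge0 .
\end{equation}
\end{definition}

Thus $\nu$ is a Radon measure on $(0,\infty)\times\R^d$. It vanishes in $\calA$ and in the interior of $\calB$, so it is carried by the front $\partial\calA$. For $\varphi\in C^\infty_c((0,\infty)\times\R^d)$, the function
\begin{equation}\label{lap-product}
\Delta(\varphi W)=\varphi(\dot W-1)+2\nabla\varphi\cdot\nabla W+W\Delta\varphi\qquad\text{in }\calA
\end{equation}
belongs to $L^2(\calA)$.

\begin{definition}[Griffith evolution]\label{def:sol}
A \emph{Griffith evolution} is a pair $(u,A)$, where $A$ is a debonding history and
\[
u\in L^\infty_\loc([0,\infty);H^2(\R^d))\cap W^{1,\infty}_\loc([0,\infty);L^2(\R^d)),\qquad u(0)=u_0,
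\]
which complies with
\begin{itemize}
\item[-] the brittle constraint $u=0$ on $\calB$;
\item[-] the momentum balance
\begin{equation}\label{mom}
\iint\big(w\Delta\varphi-v\dot\varphi-f\varphi\big)=\langle u_1,\varphi(0)\rangle\qquad\text{for all }\varphi\in C^\infty_c(\calA);
\end{equation}
\item[-] Griffith's stability condition: there exist a torsion function $W$ for $A$ and a \emph{boundary moment} $\frm\in L^\infty(\nu)$ such that
\begin{equation}\label{trace}
\iint_\calA\big(w\,\Delta(\varphi W)-v\,\partial_t(\varphi W)-f\varphi W\big)=-\int\varphi\,\frm\dd\nu
\end{equation}
for all $\varphi\in C^\infty_c((0,\infty)\times\R^d)$, and
\begin{equation}\label{stab}
G:=\tfrac12\frm^2\le a\qquad\nu\text{-a.e.};
\end{equation}
\item[-] the energy-dissipation inequality
\begin{equation}\label{EDI}
\calE(t)+a\,|A(t)\setminus A_0|\le\calE_0+\int_0^t\langle f,v\rangle\dd s\qquad\text{for a.a.\ }t>0 .
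\end{equation}
\end{itemize}
\end{definition}

Functions in this regularity class are continuous, so the brittle constraint is meant pointwise. It implies that $v=w=0$ a.e.\ in $\calB$. The test functions in \eqref{mom} need not vanish on $\{0\}\times A_0$. Hence $v(t)\weakto u_1$ in $L^2(A_0)$ as $t\downarrow0$ outside a null set.

\begin{remark}[On the stability condition]\label{rmk:stab}
For a regular front, $W$ is the unique solution of a Dirichlet problem for the heat equation, and $\nu=|\partial_nW|\dd\mathcal H^{d-1}\dd t$. If $u$ is regular as well, \eqref{trace} is Green's formula, and $\frm$ is the trace of $\Delta u$ from the debonded side. In particular, regular solutions of \eqref{classical} are Griffith evolutions; see Steps 0 and 1 in Section \ref{ss:5.1}.

In general, \eqref{torsion} allows $W$ to be positive on a Lebesgue-negligible part of $\calB$, and then $W$ is to be regarded as part of the solution. This accounts for rows of vanishingly small bonded islands, which can produce a capacitary term as in \cite{CM,DG}.
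\end{remark}

\subsection{Our main results}

\begin{maintheorem}[Global existence]\label{thm1}
For all data as in \eqref{data} there exists a Griffith evolution $(u,A)$. More precisely, every vanishing sequence of mesh sizes has a subsequence along which the solutions $u_h$ of the lattice system \eqref{scheme} converge, locally uniformly, to the deflection of a Griffith evolution.
\end{maintheorem}

We say that the front is \emph{Lipschitz} on $[0,T]$ if $A_0$ is of class $C^\infty$ and $A(t)=\Phi_t(A_0)$ for $t\in[0,T]$. Here the $\Phi_t$ are diffeomorphisms of $\R^d$, with $\Phi_0=\mathrm{id}$, such that $\Phi$, $\Phi^{-1}$ and all their spatial derivatives are locally Lipschitz in $(t,x)$. The front is \emph{smooth} if, in addition, $\Phi$ is of class $C^\infty$ in $(t,x)$. In either case we set $X:=\dot\Phi_t\circ\Phi_t^{-1}$ and $V:=X\cdot n\ge0$, with $n$ the outer unit normal to $A(t)$. We denote by $\Gamma_T$ the lateral boundary of $\calA_T:=\calA\cap Q_T$, endowed with the measure $\mathrm d\mathcal H^{d-1}\dd t$.

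\begin{maintheorem}[Griffith's criterion and energy balance]\label{thm2}
Let $(u,A)$ be a Griffith evolution. Suppose that on $[0,T]$ one of the following holds:
\begin{itemize}
\item[\rm(a)] the front is Lipschitz, $\nabla v\in L^2(Q_T)$, and $\nabla w\in L^2(\calA_T)$;
\item[\rm(b)] the front is smooth.
\end{itemize}
Then $G=\frac12\frm^2$ satisfies \eqref{griffith} a.e.\ on $\Gamma_T$, and \eqref{EDI} is an equality for a.a.\ $t\in(0,T)$. In case {\rm(a)}, $\frm$ is the trace of $\Delta u$ on $\Gamma_T$.
\end{maintheorem}

Our last result makes no assumption on the front.

\begin{maintheorem}[Onset of debonding]\label{thm3}
Let $A_0$ be of class $C^\infty$ and $f\in L^\infty(Q_T)$. Let $U$ solve the clamped plate problem in the fixed domain $A_0$ with data $(u_0,u_1,f)$, and suppose that $U\in C^4([0,T]\times\overline{A_0})$. Set $G_0(t):=\max_{\partial A_0}\frac12|\Delta U(t)|^2$. Then every Griffith evolution $(u,A)$ has the following properties.
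\begin{itemize}
\item[\rm(i)] If $G_0<a$ on $[0,T]$, then $A(t)=A_0$ and $u(t)=U(t)$ for all $t\in[0,T]$.
\item[\rm(ii)] If $G_0(t_0)>a$ for some $t_0\in(0,T]$, then $|A(t_0)\setminus A_0|>0$.
\end{itemize}
\end{maintheorem}

\section{The lattice system and preliminary estimates}\label{s:3}

Let $h\in(0,1)$. We identify functions on $h\mathbb Z^d$ with functions on $\R^d$ that are constant on the cells $x+[-\frac h2,\frac h2)^d$, and sets of nodes with unions of cells. Let $D_k^\pm$ be the forward and backward difference quotients, and set
\[
\nabla_h:=(D_k^+)_{k=1}^d,\qquad \Delta_hg(x):=h^{-2}\sum_{x'\sim x}\big(g(x')-g(x)\big),
\]
where the sum runs over the $2d$ neighbours of $x$. For a smooth function $\varphi$, we denote by $\varphi_h$ its restriction to the nodes. The commutator $[\Delta_h,\varphi_h]g:=\Delta_h(\varphi_hg)-\varphi_h\Delta_hg$ is given by
\begin{equation}\label{comm}
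[\Delta_h,\varphi_h]g(x)=h^{-2}\sum_{x'\sim x}\big(\varphi_h(x')-\varphi_h(x)\big)g(x')=g\,\Delta_h\varphi_h+\sum_{k,\pm}D_k^\pm\varphi_h\,D_k^\pm g .
\end{equation}
We will use the following standard consequence of the Kolmogorov-Riesz theorem. If $g_h$, $\dot g_h$ and $\nabla_hg_h$ are bounded in $L^2(Q_T)$ as $h\to0$, then a subsequence of $(g_h)$ converges in $L^2$, on bounded subsets of $Q_T$, to some $g\in H^1(Q_T)$, and $\dot g_h\weakto\dot g$, $D_k^\pm g_h\weakto\partial_kg$ in $L^2(Q_T)$.

\subsection{The lattice system}
Let $A_h(0)$ be the union of the cells contained in $A_0$, and let $f_h$ be obtained by averaging $f$ over the cells. By density of $C_c^\infty(A_0)$, we can choose lattice functions $u_h(0)$ and $\dot u_h(0)$ such that $u_h(0)$, $\Delta_hu_h(0)$ and $\dot u_h(0)$ are supported in $A_h(0)$ and converge in $L^2$ to $u_0$, $\Delta u_0$ and $u_1$.

Each node carries a compliance $\theta_h\in[h,1]$. Initially $\theta_h(0)=1$ on $A_h(0)$ and $\theta_h(0)=h$ elsewhere. With $v_h:=\dot u_h$ and $w_h:=\Delta_hu_h$, the system reads
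\begin{subequations}\label{scheme}
\begin{align}
&\theta_h(t)=\min\Big\{1,\ \max\Big\{\theta_h(0),\ \tfrac1m\max_{0\le s\le t}|w_h(s)|\Big\}\Big\},\qquad M_h:=\frac{w_h}{\theta_h},\label{theta}\\
&\ddot u_h+\Delta_hM_h=f_h\quad\text{on }A_h(t):=\{\theta_h(t)=1\},\label{disc-mom}\\
&u_h=0\quad\text{on }B_h(t):=\{\theta_h(t)<1\} .
\end{align}
\end{subequations}
Thus a bonded node yields at constant moment $\pm m$, and it is released when it has become as compliant as the free plate. In terms of $z=1-\theta_h$, this is a rate-independent adhesive model in which the adhesive resists curvature.

\begin{lemma}\label{l:scheme}
System \eqref{scheme} has a global solution, with $u_h$ of class $C^1$ and $v_h$ locally absolutely continuous in time. The sets $A_h(t)$ consist of finitely many nodes, are nondecreasing, and change finitely many times in each bounded interval. Moreover,
\begin{gather}
M_h=w_h\ \text{ on }A_h(t),\qquad |M_h|\le m\ \text{ on }B_h(t),\label{disc-stab}\\
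\tfrac12\|v_h(t)\|^2+\tfrac12\|w_h(t)\|^2+a(1-h)\,|A_h(t)\setminus A_h(0)|\le\calE_{0,h}+\int_0^t\langle f_h,v_h\rangle\dd s,\label{disc-EDI}
\end{gather}
where $\calE_{0,h}:=\frac12\|v_h(0)\|^2+\frac12\|w_h(0)\|^2\to\calE_0$.
\end{lemma}

\begin{proof}
As long as $A_h$ does not change, \eqref{scheme} involves finitely many nodes. Since $\theta_h\ge h$, the map $w_h\mapsto M_h$ is causal and locally Lipschitz for the uniform norm, so the system is locally solvable by the contraction principle. When $\theta_h$ reaches $1$ at some nodes, we add them to $A_h$, with $u_h=v_h=0$ there, and restart. Property \eqref{disc-stab} is immediate from \eqref{theta}.

At each node $\theta_h$ is locally Lipschitz in time, and $M_h^2=2a$ a.e.\ on $\{\dot\theta_h\ne0\}$. Hence
\[
\ddt\Big(\frac{w_h^2}{2\theta_h}+a\theta_h\Big)=M_h\dot w_h=M_h\,\Delta_hv_h .
\]
We multiply \eqref{disc-mom} by $v_h$, which vanishes on $B_h$, and sum by parts. As $w_h(0)=0$ on $B_h(0)$, we get
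\[
\int\Big(\frac{v_h^2}2+\frac{w_h^2}{2\theta_h}+a\big(\theta_h-\theta_h(0)\big)\Big)(t)\dd x=\calE_{0,h}+\int_0^t\langle f_h,v_h\rangle\dd s .
\]
Since $\theta_h\le1$, this gives \eqref{disc-EDI}. By the Gronwall Lemma, the solution and the number of released nodes stay bounded on bounded time intervals. Therefore the solution is global.
\end{proof}

The next lemma is the discrete form of the stability condition. It is stated for complex test functions.

\begin{lemma}\label{l:green}
Let $Z=y+\ii\xi$ be a complex lattice function, absolutely continuous in time, with $Z(t)=0$ on $B_h(t)$. Set $P:=\one_{A_h}(\dot Z+\ii\Delta_hZ)$. Then, for a.a.\ $t$,
\begin{gather}
\Big|\ddt\big(\langle w_h,\xi\rangle-\langle v_h,y\rangle\big)-\langle w_h,\im P\rangle+\langle v_h,\re P\rangle+\langle f_h,y\rangle\Big|\le m\int_{B_h}|\Delta_hy|,\label{green}\\
\int_{B_h}|\Delta_hy|\le-\int_{A_h}\Delta_hy+2\int_{A_h\cap\{y<0\}}|\Delta_hy| .\label{kato}
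\end{gather}
\end{lemma}

\begin{proof}
From $\dot w_h=\Delta_hv_h$ and \eqref{disc-mom} we have
\[
\ddt\langle w_h,\xi\rangle=\langle v_h,\Delta_h\xi\rangle+\langle w_h,\dot\xi\rangle,\qquad
\ddt\langle v_h,y\rangle=\langle v_h,\dot y\rangle-\langle M_h,\Delta_hy\rangle+\langle f_h,y\rangle .
\]
The functions $v_h$ and $\dot Z$ vanish on $B_h$, while $\re P=\dot y-\Delta_h\xi$ and $\im P=\dot\xi+\Delta_hy$ on $A_h$. So the expression inside the modulus in \eqref{green} equals $\int_{B_h}M_h\Delta_hy$, and \eqref{disc-stab} applies.

Let $y^-:=\max\{-y,0\}$. On $B_h$ we have $y=0$, whence $|\Delta_hy|\le\Delta_h|y|=\Delta_hy+2\Delta_hy^-$. The Laplacian of a finitely supported function has zero integral, so that
\[
\int_{B_h}|\Delta_hy|\le-\int_{A_h}\Delta_hy-2\int_{A_h}\Delta_hy^- .
\]
We conclude by Kato's inequality $\Delta_hy^-\ge-\one_{\{y<0\}}\Delta_hy$, which follows from the convexity of $s\mapsto s^-$.
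\end{proof}

\subsection{Estimates for the test functions}
Let $\eps\in(0,1)$ and $c:=\eps-\ii$. Given a complex lattice function $F\in L^2(Q_T)$, we consider the linear Ginzburg-Landau problem
\begin{equation}\label{GL}
\dot Z=c\,\Delta_hZ+F\ \text{ on }A_h(t),\qquad Z=0\ \text{ on }B_h(t),\qquad Z(0)=0 .
\end{equation}
Between two release times this is a finite linear system of ODEs. It has a unique absolutely continuous solution. For a point $(t_0,x_0)$, we write $\mathcal C_r:=(t_0-r^2,t_0)\times\{|x-x_0|<r\}$.

\begin{lemma}\label{l:GL}
The solution of \eqref{GL} satisfies, for all $t\in[0,T]$,
\begin{align}
\tfrac12\|Z(t)\|^2+\eps\int_0^t\|\nabla_hZ\|^2\dd s&=\re\int_0^t\langle F,Z\rangle\dd s,\label{GL0}\\
\tfrac12\|\nabla_hZ(t)\|^2+\eps\int_0^t\|\one_{A_h}\Delta_hZ\|^2\dd s&=-\re\int_0^t\langle F,\one_{A_h}\Delta_hZ\rangle\dd s .\label{GL1}
\end{align}
In particular, $Z$, $\dot Z$, $\nabla_hZ$ and $\one_{A_h}\Delta_hZ$ are bounded in $L^2(Q_T)$ by $C_{\eps,T}\|F\|_{L^2(Q_T)}$. Furthermore, if $\mathcal C_{2r}\subset Q_T$ and $h/r$ is small enough, then
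\begin{equation}\label{cacc}
\iint_{\mathcal C_r}\one_{A_h}|\Delta_hZ|^2\le C_\eps\iint_{\mathcal C_{2r}}\big(r^{-4}|Z|^2+|F|^2\big).
\end{equation}
The constants do not depend on $h$ or on the sets $A_h(t)$.
\end{lemma}

\begin{proof}
We test \eqref{GL} by $Z$ and by $-\one_{A_h}\Delta_hZ$. Since $Z$ and $\dot Z$ vanish on $B_h$, we may sum by parts over the whole lattice. This gives \eqref{GL0} and \eqref{GL1}. The bounds follow from these identities and from the equation.

For a smooth real cut-off function $\eta$, the product $\eta_hZ$ solves \eqref{GL} with source
\begin{equation}\label{local-source}
\eta_hF+\dot\eta_hZ-c\,[\Delta_h,\eta_h]Z .
\end{equation}
First take $\eta=1$ on $\mathcal C_{7r/4}$, vanishing near the parabolic boundary of $\mathcal C_{2r}$, with $r|\nabla\eta|+r^2|D^2\eta|+r^2|\dot\eta|\le C$. Write $Y:=\eta_hZ$. By \eqref{comm}, the contribution of an edge $\{x,x'\}$ to $\langle[\Delta_h,\eta_h]Z,Y\rangle$ is
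\[
h^{d-2}\big(\eta_h(x')-\eta_h(x)\big)\Big(Z(x')\big(\overline{Y(x)}-\overline{Y(x')}\big)+\big(Z(x')-Z(x)\big)\overline{Y(x')}\Big).
\]
Moreover, $\eta_h(x')(Z(x')-Z(x))=Y(x')-Y(x)-(\eta_h(x')-\eta_h(x))Z(x)$. Therefore
\[
|\langle[\Delta_h,\eta_h]Z,Y\rangle|\le Cr^{-1}\|Z\|\,\|\nabla_hY\|+Cr^{-2}\|Z\|^2,
\]
with the norms of $Z$ taken on $\{|x-x_0|<2r\}$. Then \eqref{GL0} for $Y$ yields
\[
\iint_{\mathcal C_{3r/2}}|\nabla_hZ|^2\le C_\eps\iint_{\mathcal C_{2r}}\big(r^{-2}|Z|^2+r^2|F|^2\big).
\]
Now take a cut-off function between $\mathcal C_{5r/4}$ and $\mathcal C_{3r/2}$. By \eqref{comm} and the last estimate, the squared $L^2$ norm of \eqref{local-source} on $(0,t_0)\times\R^d$ is bounded by the right-hand side of \eqref{cacc}. We conclude by \eqref{GL1} for $\eta_hZ$.
\end{proof}

\begin{lemma}\label{l:flat}
Let $W\in H^1(Q_T)$ be bounded and nonnegative, with $\dot W-\Delta W\le1$. Then, for a.e.\ $(t_0,x_0)\in\{W=0\}$,
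\[
\lim_{r\downarrow0}\ \frac1{r^4|\mathcal C_r|}\iint_{\mathcal C_r}W^2=0 .
\]
\end{lemma}

\begin{proof}
By Lebesgue's differentiation theorem for parabolic cylinders, at a.e.\ point of $\{W=0\}$ we have $\delta(r):=|\mathcal C_r\cap\{W>0\}|/|\mathcal C_r|\to0$. Let $S(r)$ be the essential supremum of $W$ on $\mathcal C_r$. The function $W+\frac1{2d}|x-x_0|^2$ is a nonnegative subsolution of the heat equation. Its supremum on $\mathcal C_{r/2}$ is therefore at most $C$ times its mean on $\mathcal C_r$ (see \cite[Ch.\ VI]{Lieb}). Thus
\[
S(r/2)\le C\delta(r)S(r)+Cr^2 .
\]
For small $r$ we have $C\delta(r)\le\frac18$, and iteration shows that $S(r)/r^2$ is bounded. The quantity in the statement is at most $\delta(r)S(r)^2/r^4$, which tends to zero.
\end{proof}

\section{Proof of Theorem \ref{thm1}}\label{s:4}

We will not relabel subsequences. Steps 0 and 1 construct $(u,A)$, and the remaining steps establish the stability condition.

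\step{Step 0: compactness.}
By \eqref{disc-EDI}, for every $T>0$ the functions $u_h$, $v_h$ and $w_h$ are bounded in $L^\infty(0,T;L^2(\R^d))$, and $|A_h(T)|$ is bounded. Let $I_hu_h$ be the interpolant of $u_h$ whose Fourier transform is supported in $[-\pi/h,\pi/h]^d$. The map $I_h$ preserves the $L^2$ norm, and $\|D^2I_hu_h\|\le C\|\Delta_hu_h\|$. Hence $I_hu_h$ is bounded in $L^\infty(0,T;H^2)\cap W^{1,\infty}(0,T;L^2)$. Since $d\le2$, it is equi-H\"older continuous in $(t,x)$. Along a subsequence,
\begin{equation}\label{conv}
u_h\to u\ \text{ locally uniformly},\qquad v_h\weakto v,\quad w_h\weakto w\ \text{ in }L^2(Q_T)\ \text{ for all }T>0,
\end{equation}
where $u$ has the regularity required in Definition \ref{def:sol} and $u(0)=u_0$.

We may also assume that the closures of the sets $\{(t,x):x\in B_h(t)\}$ converge, in the sense of Kuratowski, to a closed set $\calB\subset[0,\infty)\times\R^d$. By \eqref{conv}, $u=0$ on $\calB$. Let $A(t)$ be the sections of the complement $\calA$ of $\calB$. They are nondecreasing and contain $A_0$. We redefine $A(0):=A_0$. This keeps $\calA$ relatively open and preserves the brittle constraint. By construction,
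\begin{equation}\label{inner}
\text{every compact subset of $\calA$ is contained in $\{(t,x):x\in A_h(t)\}$ for small $h$.}
\end{equation}

\step{Step 1: limit passage in the momentum balance and in the energy-dissipation inequality.}
Let $\varphi\in C_c^\infty(\calA)$. By \eqref{inner}, for small $h$ both $\varphi_h(t)$ and $\Delta_h\varphi_h(t)$ are supported in $A_h(t)$, where $M_h=w_h$. Testing \eqref{disc-mom} by $\varphi_h$ and using \eqref{conv}, we obtain \eqref{mom}.

Again by \eqref{inner}, $|A(t)|\le\liminf_h|A_h(t)|<\infty$, while $|A_h(0)|\le|A_0|$. We integrate \eqref{disc-EDI} against a nonnegative test function of time. Weak lower semicontinuity, Fatou's lemma and the strong convergence of $f_h$ then give \eqref{EDI}.

\step{Step 2: approximate torsion functions.}
Let $g_h(t)$ be obtained by averaging $\one_{A(t)}$ over the cells. It takes values in $[0,1]$ and is nondecreasing in time. By \eqref{inner}, both $g_h$ and $g_h\one_{A_h}$ converge to $\one_\calA$ in $L^2(Q_T)$.

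Fix $K\in\mathbb N$ and let $W_h$ solve
\begin{equation}\label{Wh}
\dot W_h=\Delta_hW_h-K(1-g_h)W_h+g_h\ \text{ on }A_h(t),\qquad W_h=0\ \text{ on }B_h(t),\qquad W_h(0)=0 .
\end{equation}
The maximum principle gives $0\le W_h\le t$. We test \eqref{Wh} by $\dot W_h$ and use that $1-g_h$ is nonincreasing in time. This yields
\begin{equation}\label{W-est}
\int_0^t\|\dot W_h\|^2\dd s+\|\nabla_hW_h(t)\|^2+K\int(1-g_h(t))\,W_h(t)^2\dd x\le\int_0^t|A(s)|\dd s .
\end{equation}
Along a subsequence, $W_h$ converges locally in $L^2$, with weak convergence of its derivatives, to some $W^K$. This function belongs to $H^1(Q_T)$ for all $T$ and satisfies $0\le W^K\le t$. By \eqref{Wh},
\begin{equation}\label{lapW}
\one_{A_h}\Delta_hW_h\weakto\dot W^K+K\one_\calB W^K-\one_\calA\qquad\text{in }L^2(Q_T).
\end{equation}
Moreover,
\[
g_h\one_{A_h}+\Delta_hW_h-\dot W_h=\one_{B_h}\Delta_hW_h+K(1-g_h)W_h .
\]
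The right-hand side is nonnegative, and it vanishes on any compact subset of $\calA$ for small $h$. Hence
\begin{equation}\label{nuK}
\nu^K:=\one_\calA+\Delta W^K-\dot W^K\ge0,\qquad \nu^K=0\ \text{ in }\calA .
\end{equation}
In particular, for $t>0$ the function $W^K$ is smooth in $\calA$. It is also positive there, since at an interior zero we would have $\dot W^K-\Delta W^K\le0$.

In Steps 3--6 we prove that, for every nonnegative $\varphi\in C_c^\infty((0,\infty)\times\R^d)$,
\begin{equation}\label{goal}
\Big|\iint_\calA\big(w\,\Delta(\varphi W^K)-v\,\partial_t(\varphi W^K)\big)-\iint f\varphi W^K\Big|\le m\int\varphi\dd\nu^K .
\end{equation}
We fix $\varphi$, and $T$ such that $\operatorname{supp}\varphi\subset Q_T$. Further subsequences may depend on $\varphi$ and $\eps$, which is harmless because $u$, $A$ and $W^K$ are already fixed.

\step{Step 3: real test functions.}
Set $\zeta_h:=\varphi_hW_h$ and $\zeta:=\varphi W^K$. Then $\zeta_h\to\zeta$ and $\dot\zeta_h\weakto\dot\zeta$ in $L^2(Q_T)$. We claim that
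\begin{equation}\label{L}
\one_{A_h}\Delta_h\zeta_h\weakto L:=\varphi\big(\dot W^K+K\one_\calB W^K-\one_\calA\big)+2\nabla\varphi\cdot\nabla W^K+W^K\Delta\varphi\quad\text{in }L^2(Q_T).
\end{equation}
By \eqref{comm}, $R_h:=[\Delta_h,\varphi_h]W_h$ converges weakly in $L^2(Q_T)$ to $2\nabla\varphi\cdot\nabla W^K+W^K\Delta\varphi$. On $B_h$, the first expression in \eqref{comm} gives $|R_h|\le Ch\,\Delta_hW_h$. Furthermore, $\iint\one_{B_h}\Delta_hW_h=-\iint\one_{A_h}\Delta_hW_h$ is bounded, by \eqref{lapW} and the bound on $|A_h(T)|$. So $\one_{B_h}R_h\to0$ in $L^1(Q_T)$, and \eqref{L} follows from \eqref{lapW}.

We record three properties of $L$. First, $L=\Delta\zeta$ in $\calA$. Secondly, an integration by parts gives
\begin{equation}\label{massL}
-\iint L=\int\varphi\dd\nu^K-K\iint_\calB\varphi W^K\le\int\varphi\dd\nu^K .
\end{equation}
Thirdly,
\begin{equation}\label{Lzero}
L=\dot\zeta=0\qquad\text{a.e.\ in }\{\zeta=0\} .
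\end{equation}
Indeed, a.e.\ in $\{W^K=0\}$ the first derivatives of $W^K$ vanish, and so does $\one_\calA$. Likewise, the first and second derivatives of $\varphi$ vanish a.e.\ in $\{\varphi=0\}$.

Inserting $\zeta_h$ in \eqref{green} would lead to products of weakly convergent sequences. We therefore correct $\zeta_h$.

\step{Step 4: complex test functions.}
Fix $\eps\in(0,1)$, recall that $c=\eps-\ii$, and set
\[
F:=\dot\zeta-cL\in L^2(Q_T).
\]
This function has compact support. Let $F_h$ be obtained by averaging $F$ over the cells. Since $W_h=0$ on $B_h$ and $W_h\to W^K$ locally in $L^2$, we have $\one_{B_h}\to0$ locally in measure on $\{W^K>0\}$. Together with \eqref{Lzero}, this gives
\begin{equation}\label{Fstrong}
\one_{A_h}F_h\to F\qquad\text{strongly in }L^2(Q_T).
\end{equation}

Let $Z_h=y_h+\ii\xi_h$ solve \eqref{GL} with source $F_h$. The difference $Y_h:=Z_h-\zeta_h$ solves \eqref{GL} with source
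\[
H_h:=\one_{A_h}F_h-\dot\zeta_h+c\,\one_{A_h}\Delta_h\zeta_h .
\]
The functions $H_h$ are supported in a fixed bounded set, and $H_h\weakto0$ in $L^2(Q_T)$ by \eqref{L} and \eqref{Fstrong}. By Lemma \ref{l:GL}, $(Y_h)$ is relatively compact in $L^2$ on bounded sets. Hence $\int_0^t\langle H_h,Y_h\rangle\dd s\to0$ for every $t\le T$. By \eqref{GL0} and dominated convergence,
\begin{equation}\label{Yzero}
Y_h\to0,\quad\nabla_hY_h\to0\quad\text{in }L^2(Q_T),\qquad Z_h(T)=Y_h(T)\to0\quad\text{in }L^2(\R^d).
\end{equation}
Therefore $Z_h\to\zeta$ and $\dot Z_h\weakto\dot\zeta$ in $L^2(Q_T)$, and the equation gives
\begin{equation}\label{lapZ}
\one_{A_h}\Delta_hZ_h=c^{-1}\big(\dot Z_h-\one_{A_h}F_h\big)\weakto L\qquad\text{in }L^2(Q_T).
\end{equation}
By \eqref{Fstrong} and \eqref{lapZ}, we can pass to the limit on the right-hand side of \eqref{GL1} for $Z_h$. We obtain the key estimate
\begin{equation}\label{key}
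\limsup_{h\to0}\ \eps\iint\one_{A_h}|\Delta_hZ_h|^2\le-\re\iint FL=\iint\big(\eps L^2-\dot\zeta L\big)\le C_0,
\end{equation}
where $C_0$ is \emph{independent of $\eps$}.

\step{Step 5: the flux of the test functions.}
We show that, for fixed $\eps$,
\begin{equation}\label{flux}
\limsup_{h\to0}\iint\one_{B_h}|\Delta_hy_h|\le\int\varphi\dd\nu^K .
\end{equation}

We first exclude contributions from infinity. Let $\eta=\eta(x)$ be smooth, equal to $0$ on a large ball containing the spatial supports of $\zeta_h$ and $F_h$ well inside, and equal to $1$ outside a larger ball. Then $\eta_hZ_h$ solves \eqref{GL} with source $-c[\Delta_h,\eta_h]Y_h$, which tends to $0$ in $L^2(Q_T)$ by \eqref{Yzero}. By Lemma \ref{l:GL}, there is a bounded set $E\subset Q_T$, containing $\operatorname{supp}\varphi$, such that $\one_{A_h}\Delta_hZ_h\to0$ in $L^2(Q_T\setminus E)$. Since $|A_h(T)|$ is bounded, this convergence also holds in $L^1(Q_T\setminus E)$. Hence \eqref{lapZ} gives $\iint\one_{A_h}\Delta_hy_h\to\iint L$.

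In view of \eqref{kato} and \eqref{massL}, it remains to prove that
\begin{equation}\label{negative}
\iint_{E\cap\{y_h<0\}}\one_{A_h}|\Delta_hZ_h|\to0 .
\end{equation}
Since $y_h\to\zeta$ in $L^2$, the measure of $\{y_h<0\}\cap\{\zeta>0\}$ tends to zero. By the $L^2$ bound in \eqref{lapZ}, this set gives no contribution in the limit.

To treat $\{\zeta=0\}$, let $\rho$ be the weak $L^2$ limit of $\one_{A_h}|\Delta_hZ_h|$ along a subsequence. Passing to the limit in \eqref{cacc}, we find
\begin{equation}\label{rho}
\iint_{\mathcal C_r}\rho^2\le C_\eps\iint_{\mathcal C_{2r}}\big(r^{-4}\zeta^2+|F|^2\big)\qquad\text{whenever }\mathcal C_{2r}\subset Q_T .
\end{equation}
At a.e.\ point of $\{\zeta=0\}$, the right-hand side is $o(|\mathcal C_r|)$ as $r\downarrow0$. For the term with $F$, this follows from \eqref{Lzero} and Lebesgue's theorem. For the term with $\zeta$, it follows on $\{W^K=0\}$ from Lemma \ref{l:flat}, which applies thanks to \eqref{nuK}. At a.e.\ point of $\{\varphi=0\}$, it holds because $\varphi=o(r^2)$ on $\mathcal C_{2r}$ and $W^K$ is bounded.

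Thus $\rho=0$ a.e.\ in $\{\zeta=0\}$, and
\[
\iint_{E\cap\{\zeta=0\}}\one_{A_h}|\Delta_hZ_h|\to\iint_{E\cap\{\zeta=0\}}\rho=0 .
\]
This proves \eqref{negative}, and hence \eqref{flux}.

\step{Step 6: limit passage in the stability condition.}
We apply \eqref{green} to $Z_h$ and integrate over $(0,T)$. The terms at the endpoints tend to zero, by $Z_h(0)=0$ and \eqref{Yzero}. By \eqref{GL},
\[
\one_{A_h}\big(\dot Z_h+\ii\Delta_hZ_h\big)=\one_{A_h}F_h+\eps\,\one_{A_h}\Delta_hZ_h .
\]
The first summand converges strongly to $F$, with $\re F=\dot\zeta-\eps L$ and $\im F=L$. By \eqref{key}, the $L^2$ norm of the second one is at most $\sqrt{C_0\eps}+o(1)$. Using \eqref{conv} and \eqref{flux}, we infer that
\[
\Big|\iint\big(wL-v\dot\zeta+\eps vL-f\zeta\big)\Big|\le m\int\varphi\dd\nu^K+C\sqrt\eps,
\]
with $C$ independent of $\eps$. We let $\eps\downarrow0$ and recall that $v=w=0$ a.e.\ in $\calB$ and $L=\Delta\zeta$ in $\calA$. This gives \eqref{goal}.

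\step{Step 7: conclusion.}
By \eqref{W-est}, the sequence $(W^K)$ is bounded in $H^1(Q_T)$ and $\iint_{\calB\cap Q_T}(W^K)^2\le C_T/K$. Along a subsequence $W^K\weakto W$ in $H^1(Q_T)$ for all $T$, with $W\ge0$, $W(0)=0$ and $W=0$ a.e.\ in $\calB$. By \eqref{nuK}, $W$ is a torsion function for $A$, and $\nu^K\to\nu$ in the sense of distributions.

Let $\Lambda(\varphi)$ denote the left-hand side of \eqref{trace}. By \eqref{lap-product}, the expression inside the modulus in \eqref{goal} is weakly continuous with respect to $W^K$ in $H^1(Q_T)$. Therefore
\[
|\Lambda(\varphi)|\le m\int\varphi\dd\nu\qquad\text{for all nonnegative }\varphi\in C_c^\infty((0,\infty)\times\R^d).
\]
Hence $m\nu\pm\Lambda$ are nonnegative distributions, so $\Lambda$ is a measure with $|\Lambda|\le m\nu$. By the Radon-Nikod\'ym theorem, $\Lambda=-\frm\,\nu$ with $|\frm|\le m$. This is \eqref{trace}--\eqref{stab}, and the proof is complete.\qed

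\section{Proofs of Theorems \ref{thm2} and \ref{thm3}}\label{s:5}

\subsection{Proof of Theorem \ref{thm2}}\label{ss:5.1}

For a function $g$ on $\calA_T$ we write $\tilde g(t,\cdot):=g(t,\Phi_t(\cdot))$, and we set $J:=\det\nabla\Phi_t$. Note that $|A(t)\setminus A_0|=\int_{\Gamma_t}V$.

\step{Step 0: the torsion function of a Lipschitz front.}
Since $W\in H^1(Q_T)$ vanishes a.e.\ in $\calB$, its trace on $\Gamma_T$ is zero. As $\Delta W=\dot W-1\in L^2(\calA_T)$, elliptic regularity gives $\widetilde W\in L^2(0,T;H^2(A_0))$. Consequently $\nu=-\partial_nW\dd\mathcal H^{d-1}\dd t$ on $Q_T$.

Let $\delta_0\in C^\infty(\overline{A_0})$ be positive in $A_0$ and vanish on $\partial A_0$, with nonzero gradient there. For small $\kappa>0$, the function $\kappa t\,\delta_0\circ\Phi_t^{-1}$ is a subsolution of the problem solved by $W$. By comparison, $-\partial_nW\ge\kappa't$ on $\Gamma_T$ for some $\kappa'>0$.

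Therefore $\frm$ is defined a.e.\ on $\Gamma_T$, where $G\le a$, and \eqref{trace} reads
\begin{equation}\label{trace-reg}
\iint_{\calA_T}\big(w\Delta\zeta-v\dot\zeta-f\zeta\big)=\int_{\Gamma_T}\frm\,\partial_n\zeta\qquad\text{for }\zeta=\varphi W,\ \varphi\in C_c^\infty(Q_T).
\end{equation}

\step{Step 1: case (a).}
By density, \eqref{mom} gives
\[
\iint_{\calA_T}\big(\nabla w\cdot\nabla\zeta+v\dot\zeta+f\zeta\big)=0
\]
for all $\zeta\in H^1(\calA_T)$ with zero trace on $\partial\calA_T$. We take $\zeta=\varphi W$ and compare with \eqref{trace-reg} through Green's formula. It follows that $\frm=w$ on $\Gamma_T$.

Next, let $\zeta=\zeta_0\circ\Phi_t^{-1}$, so that $\dot\zeta=-X\cdot\nabla\zeta$. The last identity, and the relation $\dot w=\Delta v$ in $Q_T$, give
\begin{align*}
\ddt\int_{A(t)}v\zeta&=\int_{A(t)}\big(\nabla w\cdot\nabla\zeta+f\zeta-v\,X\cdot\nabla\zeta\big)&&\text{for }\zeta_0\in H^1_0(A_0),\\
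\ddt\int_{A(t)}w\zeta&=-\int_{A(t)}\big(\nabla v\cdot\nabla\zeta+w\,X\cdot\nabla\zeta\big)&&\text{for }\zeta_0\in H^1(A_0).
\end{align*}
Thus $\tilde v\in L^2(0,T;H^1_0(A_0))$ and $\tilde w\in L^2(0,T;H^1(A_0))$ have square integrable time derivatives with values in the respective dual spaces. The chain rule of \cite{LM} applies, and for $g\in\{v,w\}$ it gives
\[
\ddt\int_{A_0}\tfrac12J\tilde g^2=\langle\partial_t(J\tilde g),\tilde g\rangle-\int_{A(t)}\tfrac12g^2\operatorname{div}X .
\]
We add the two identities. The terms $\nabla v\cdot\nabla w$ cancel, and the divergence theorem yields
\begin{equation}\label{en-id}
\calE(t)=\calE_0+\int_0^t\langle f,v\rangle\dd s-\int_{\Gamma_t}GV .
\end{equation}
Comparing with \eqref{EDI}, we get $\int_{\Gamma_t}(a-G)V\le0$. Since $G\le a$ and $V\ge0$, we conclude that $(a-G)V=0$. Then \eqref{en-id} is the energy balance.

\step{Step 2: case (b), admissible test functions.}
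Let $\mathcal X$ be the space of functions $\zeta$ with
\[
\tilde\zeta\in L^2(0,T;H^2(A_0))\cap H^1(0,T;L^2(A_0)),
\]
and let $\mathcal X_0$ be the subspace of those with zero trace on $\Gamma_T$. Smooth functions are dense in both spaces.

By parabolic regularity, $W$ is now smooth up to $\Gamma_T$ for $t>0$, and $\partial_nW<0$ by Step 0. So every smooth function that vanishes on $\Gamma_T$ and near $t=0,T$ has the form $\varphi W$ in $\calA_T$. By \eqref{trace-reg}, the relation $\dot w=\Delta v$, and density, we obtain
\begin{align}
\ddt\langle v,\zeta\rangle&=\int_{A(t)}\big(v\dot\zeta-w\Delta\zeta+f\zeta\big)+\int_{\partial A(t)}\frm\,\partial_n\zeta&&\text{for }\zeta\in\mathcal X_0,\label{pair-v}\\
\ddt\langle w,\xi\rangle&=\int_{A(t)}\big(v\Delta\xi+w\dot\xi\big)&&\text{for }\xi\in\mathcal X .\label{pair-w}
\end{align}
The initial values are $\langle u_1,\zeta(0)\rangle$ and $\langle\Delta u_0,\xi(0)\rangle$.

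\step{Step 3: case (b), comparison with regular solutions.}
Let $U_0,U_1\in C_c^\infty(A_0)$ and $F\in C_c^\infty(\R^{1+d})$. The equation $\ddot U+\Delta^2U=F$ in $\calA_T$, with clamped boundary conditions and initial data $(U_0,U_1)$, has a solution such that
\[
\widetilde U\in L^\infty(0,T;H^4(A_0))\cap W^{1,\infty}(0,T;H^2_0(A_0))\cap W^{2,\infty}(0,T;L^2(A_0)).
\]
This follows from the Galerkin method. In the fixed domain, the equation takes the form
\[
J\partial_t^2\widetilde U+\beta\cdot\nabla\partial_t\widetilde U+\mathcal L(t)\widetilde U+\mathcal R(t)\widetilde U=J\widetilde F .
\]
Here $\mathcal L$ is symmetric and coercive on $H^2_0(A_0)$, $\mathcal R$ has order two, and all coefficients are smooth. We use Galerkin spaces containing the initial data, test the equation by $\partial_t\widetilde U$, and test its time derivative by $\partial_t^2\widetilde U$. The operator $\beta\cdot\nabla$ is antisymmetric up to a bounded term, and $\langle\dot{\mathcal L}\widetilde U,\partial_t^2\widetilde U\rangle$ is integrated by parts in time. The Gronwall Lemma gives the last two bounds, and elliptic regularity the first.

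Thus $N:=\Delta U\in\mathcal X$ and $\dot U\in\mathcal X_0$. On $\Gamma_T$ we have $D^2U=N\,n\otimes n$. Differentiating $\nabla U=0$ along the front, we get $\partial_n\dot U=-NV$. Green's formula then gives
\begin{equation}\label{en-U}
\ddt\int_{A(t)}\tfrac12\big(\dot U^2+N^2\big)=\int_{A(t)}F\dot U-\int_{\partial A(t)}\tfrac12N^2V,
\end{equation}
while \eqref{pair-v} and \eqref{pair-w} give
\[
\ddt\big(\langle v,\dot U\rangle+\langle w,N\rangle\big)=\int_{A(t)}\big(Fv+f\dot U\big)-\int_{\partial A(t)}\frm NV .
\]
We combine these identities with \eqref{EDI}. The relative energy
\[
\mathcal D(t):=\int_{A(t)}\tfrac12\big(|v-\dot U|^2+|w-N|^2\big)
\]
satisfies, for a.a.\ $t$,
\begin{equation}\label{rel}
\mathcal D(t)+\int_{\Gamma_t}\Big((a-G)+\tfrac12(\frm-N)^2\Big)V\le\mathcal D(0)+\iint_{\calA_t}(f-F)(v-\dot U).
\end{equation}

Now let $(U_0,U_1,F)\to(u_0,u_1,f)$ in $H^2\times L^2\times L^2(Q_T)$. The right-hand side of \eqref{rel} tends to zero, and all terms on the left-hand side are nonnegative. Hence $(a-G)V=0$ a.e.\ on $\Gamma_T$. Moreover, $\mathcal D\to0$ in $L^\infty(0,T)$ and $\int_{\Gamma_T}(\frm-N)^2V\to0$. Passing to the limit in the integrated form of \eqref{en-U}, we obtain \eqref{en-id}, and thus the energy balance.\qed

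\subsection{Proof of Theorem \ref{thm3}}

\step{Proof of (i).}
We extend $U$ by zero outside $A_0$. Since $|\Delta U|<m$ on $[0,T]\times\partial A_0$, the function $\Delta U|_{[0,T]\times A_0}$ has a compactly supported extension $N\in C^2([0,T]\times\R^d)$ with $|N|\le m'<m$ outside $A_0$.

As $A_0\subset A(t)$ and $\dot U(t)\in H^2_0(A_0)$, by density we may test \eqref{mom} by $\dot U$. We also test $\dot w=\Delta v$ by $N$. With $D(t):=A(t)\setminus A_0$, this gives
\[
\ddt\big(\langle v,\dot U\rangle+\langle w,N\rangle\big)=\int_{A_0}f(v+\dot U)+\int_{D(t)}\big(v\Delta N+w\dot N\big).
\]
We subtract the integrated form of this identity from the sum of \eqref{EDI} and the energy balance for $U$. For a.a.\ $t\in(0,T)$ we get
\begin{multline*}
\int_{A_0}\tfrac12\big(|v-\dot U|^2+|w-N|^2\big)+\int_{D(t)}\big(\tfrac12v^2+\tfrac12w^2-wN+a\big)\\
\le\int_0^t\int_{D(s)}\big((f-\Delta N)v-w\dot N\big)\dd x\dd s .
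\end{multline*}
Since $m'<\sqrt{2a}$, the second integrand on the left-hand side is at least $\kappa(1+v^2+w^2)$ for some $\kappa>0$. The integrand on the right-hand side is at most $C(1+v^2+w^2)$.

By the Gronwall Lemma, $|D(t)|=0$ and $v(t)=\dot U(t)$ for a.a.\ $t\in(0,T)$. Hence $u=U$ on $[0,T]$. Since $A$ is nondecreasing and $\calA$ is relatively open, $|D(t)|=0$ for all $t\le T$. As $A(t)$ is open and $A_0$ is smooth, this means that $A(t)=A_0$.

\step{Proof of (ii).}
Suppose that $|A(t_0)\setminus A_0|=0$. Then $A(t)=A_0$ for $t\le t_0$, and $u(t)\in H^2_0(A_0)$ by the brittle constraint. Finite-energy solutions of the clamped plate problem in a fixed domain are unique \cite{LM}, so $u=U$ on $[0,t_0]$. By case (a) of Theorem \ref{thm2}, $\frac12|\Delta U|^2\le a$ a.e.\ on $(0,t_0)\times\partial A_0$. By continuity $G_0(t_0)\le a$, a contradiction.\qed

\end{document}
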